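\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title[Transference without spectral assumptions]{Transference of $L^p$-$L^q$ estimates for Schr\"odinger operators of arbitrary order on $\R^3$ without spectral assumptions}
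\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^m+V$ on $\R^3$, where $m\ge1$ and $V$ is real with $|V(x)|\le M\jp x^{-\mu}$ for a large $\mu$. Bounds for the wave operators transfer $L^p$-$L^q$ estimates from $H_0=(-\Delta)^m$ to $H$. They do so under spectral hypotheses, in a range of exponents that depends on the zero resonances, and with constants that are not controlled by $M$.

We show that all these obstructions disappear on a subspace of polynomially bounded codimension. Let $1<p\le2\le q<\infty$, $p\ne3/2$ and $q\ne3$. For every such $V$ there is a subspace $X$ of codimension at most $CM^a$ such that
$$|\jp{F(H)u,v}|\le CM^a\|F(H_0)\|_{L^p\to L^q}\|u\|_{L^p}\|v\|_{L^{q'}}$$
for all $u,v\in X$ and all bounded Borel functions $F$. Zero resonances of any kind, embedded eigenvalues and trapping are allowed. The statement is false for $(p,q)=(3/2,3)$. In the same sense we obtain $L^1$-$L^\infty$ decay at the free rate for the Schr\"odinger equations of every order and for the beam equation.
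\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $m\ge1$ be an integer, $H_0=(-\Delta)^m$ and $H=H_0+V$ on $\R^3$. The potential is real and satisfies
\begin{equation}\label{V}
|V(x)|\le M\jp x^{-\mu},\qquad M\ge2 .
\end{equation}
The $L^p$ theory of the wave operators $W_\pm=W_\pm(H,H_0)$ is largely motivated by the inequality
\begin{equation}\label{transf}
\|F(H)P_{ac}(H)\|_{p\to q}\le C(V)\|F(H_0)\|_{p\to q},\qquad C(V)=\|W_\pm\|_{q\to q}\|W_\pm^*\|_{p\to p}.
\end{equation}
It carries every free dispersive, resolvent or restriction estimate over to $H$. For $m=1$ it goes back to Yajima \cite{Ya95}. For $m=2$ it was obtained by Goldberg and Green \cite{GG} when zero is a regular point, and by Mizutani, Wan and Yao \cite{MWY1} for each kind of zero resonance.

This approach has three limitations. First, it needs spectral information. The results just quoted for $m=2$ assume that there are no positive eigenvalues, although these occur for some $V\in C_0^\infty$ \cite{FSWY}, and they treat the kinds of zero resonance one at a time. Second, the range is restricted. For resonances of the second kind, and in general for the third kind, $W_\pm$ are bounded only for $1<p<3$ \cite{MWY1}, so \eqref{transf} requires $3/2<p\le q<3$. Even in the regular case they can be unbounded on $L^1$ and $L^\infty$ \cite{MWY2}.

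Third, $C(V)$ comes from the Fredholm alternative and is not bounded in terms of $M$. Good spectral properties do not make it polynomial. For example, let $m=1$ and $V=M1_{\{1\le|x|\le2\}}$, so that $H$ has no eigenvalue and no zero resonance. Cutting off the ground state of $-\Delta+M1_{\{|x|\ge1\}}$ gives a unit vector $u$, supported in $\{|x|\le2\}$, with $\|(H-E)u\|_2\lesssim e^{-c\sqrt M}$. Thus $|\jp{e^{itH}u,u}|\ge1/2$ for exponentially long times, and the constant in the dispersive estimate is exponentially large.

We ask what remains of \eqref{transf} when nothing is known about $V$ except \eqref{V}. The answer is that it holds with a polynomial constant, once polynomially many linear conditions are imposed on the data.

\subsection{The main results}
Fix $\varphi\in C_0^\infty((1/2,2))$ with $\sum_{h\in2^{\mathbb Z}}\varphi(\lambda/h)=1$ for $\lambda>0$. For a function $F$ on $\R$, put $F_h(E)=F(E)\varphi(E^{1/2m}/h)$ if $E>0$ and $F_h(E)=0$ otherwise.

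\begin{theorem}\label{main}
Let $m\ge1$ and $1\le p\le2\le q\le\infty$, with $p\neq3/2$ and $q\ne3$. There are constants $\mu,a,C$, depending only on $m,p,q$, with the following property. For every real $V$ satisfying \eqref{V} there is a subspace $X\subset C_0^\infty(\R^3)$ of codimension at most $CM^a$ such that, for all bounded Borel functions $F$ and all $u,v\in X$:

{\rm(i)} if $p>1$ and $q<\infty$, then
\begin{equation}\label{mainest}
|\jp{F(H)u,v}|\le CM^a\,\|F(H_0)\|_{p\to q}\,\|u\|_p\|v\|_{q'};
\end{equation}

{\rm(ii)} if $1\le p<2<q\le\infty$, then \eqref{mainest} holds with $\|F(H_0)\|_{p\to q}$ replaced by $\sum_h\|F_h(H_0)\|_{p\to q}$.
\end{theorem}

The subspace does not depend on $F$. In particular it is the same for all times in a propagator and for all spectral parameters in a resolvent. The theorem has the following form in terms of operators.

\begin{corollary}\label{cor}
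In case {\rm(i)}, every $F(H)$ with $\|F(H_0)\|_{p\to q}<\infty$ is, as a form on $C_0^\infty(\R^3)$, the sum of an operator from $L^p$ to $L^q$ of norm at most $CM^a\|F(H_0)\|_{p\to q}$ and a form of rank at most $CM^a$.
\end{corollary}

At the endpoint $(1,\infty)$ the basic decay estimates hold without loss.

\begin{theorem}\label{disp}
Let $\mu$ and $X$ be those of Theorem \ref{main} for $(p,q)=(1,\infty)$. Let $L=|H|^{1/2m}$ and $\alpha\ge2$. Then, for $u,v\in X$ and $t\ne0$,
$$
\big|\jp{e^{itL^\alpha}u,v}\big|+\Big|\Big\langle\frac{\sin (tL^\alpha)}{tL^\alpha}u,v\Big\rangle\Big|\le C_\alpha M^a|t|^{-3/\alpha}\|u\|_1\|v\|_1 .
$$
\end{theorem}

The elements of $X$ are orthogonal to all eigenfunctions. So the choice $\alpha=2m$ gives the rate $|t|^{-3/2m}$ for $e^{itH}$. The choice $m=\alpha=2$ gives the rate $|t|^{-3/2}$ for $\cos(t\sqrt H)$ and $\sin(t\sqrt H)/(t\sqrt H)$.

The exceptional exponents in Theorem \ref{main} cannot simply be admitted.

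\begin{proposition}\label{sharp}
For every $m\ge1$ there is a real $V\in C_0^\infty(\R^3)$ for which \eqref{mainest} with $(p,q)=(3/2,3)$ fails on every subspace of finite codimension, whatever the constant.
\end{proposition}

\begin{remark}
(i) Taking $F=1_{\{E\}}$ in \eqref{mainest} shows that $X$ must be orthogonal to every eigenfunction. For $V=-M\jp x^{-\mu}$ and large $M$, its codimension is therefore at least $cM^{3/2m}$. So the codimension must grow like a power of $M$. By the example above, the eigenfunctions and zero resonances do not account for all of the conditions.

(ii) No compactness argument enters the constants, so $\mu$ and $a$ could be computed from the proof. They are large and we do not optimize them. We make no claim about $W_\pm$ themselves, nor about the points of the lines $p=3/2$ and $q=3$ other than $(3/2,3)$.
\end{remark}

\subsection{Further related results}
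Dispersive estimates for large potentials with regular threshold begin, in the $L^1$-$L^\infty$ form, with Journ\'e, Soffer and Sogge \cite{JSS}. The range of boundedness of $W_\pm$ for each type of threshold, for all $m$ in dimensions $n\le4m$, has been studied by Cheng, Soffer, Wu and Yao \cite{CSWY1,CSWY2}, assuming that there are no positive eigenvalues. Endpoint results for $m=1$ are in \cite{CMY}.

Finite rank corrections at a singular threshold are known for one fixed potential. We refer to Jensen--Kato \cite{JK}, Erdo\u gan--Schlag \cite{ES}, Yajima \cite{Ya05}, Goldberg \cite{Go} and Beceanu \cite{Be} for $m=1$, to the recent preprint \cite{Rev}, and to Erdo\u gan--Green--Toprak \cite{EGT} for $m=2$. The closest result is that of Yajima \cite{Ya16}. For $m=1$ he proved that $W_\pm$ plus an explicit finite rank operator is bounded on $L^p(\R^3)$ when $3<p<\infty$. For $m=1$ and a fixed $V$, this essentially contains the qualitative part of Theorem \ref{main}(i). These works rest on the expansion of the resolvent at zero. That expansion is not uniform in $V$, and it does not see the resonances close to the positive axis. Effective bounds for the resolvent, which become exponentially large under trapping, were studied by Rodnianski and Tao \cite{RT}.

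We borrow three ideas. The Fourier transform in the spectral parameter is used as in Yajima's work and in Beceanu--Goldberg \cite{BG}. The kernels in Section \ref{s:near} are of the type introduced by Nirenberg and Walker \cite{NW}. The passage from complex to real energies away from a bounded number of poles, in Appendix \ref{app}, is a variant of the semiclassical maximum principle of Tang and Zworski \cite{TZ}; see also \cite{LSW}. The main new ingredient is Proposition \ref{apriori}. It inverts the Birman--Schwinger operator on a subspace of bounded codimension, with no information on how close its zeros come to the real axis.

\subsection{Notations}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, and $A\la B$ means $A\le CM^aB$. The constants are independent of $V$, $M$, $F$ and $h$.
\item $(f,g)=\int fg$ is the bilinear pairing, $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, and $D=-i\nabla$.
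\item Until Section \ref{s:main} we assume $p<2<q$. We put $p_1=p$, $p_2=q'$ and
$$\nu_i=\tfrac2{p_i}-1,\quad\sigma_i=\tfrac3{p_i}-2,\quad\kappa=\tfrac14\big(\tfrac1p-\tfrac1q\big),\quad\ep=\tfrac1{100}\min_i\{\kappa,|\sigma_i|,\sigma_i+\tfrac12\}>0 .$$
The index $i$ is dropped when only one exponent is involved.
\item We fix an integer $n_0\ge1/\ep$, then $s$ large, and then $\mu\ge2s$ large. We put $\omega=\jp x^{-s}$, $w=\jp x^{-\mu/2}$, and $\varpi_j=|x|^{-j}\jp x^{-1}$ for $j=0,1$.
\item $\chi\in C_0^\infty(\{|x|<2\})$ equals $1$ for $|x|\le1$, and $I=[1/4,4]$. The real cut-offs $\phi,\phi_1,\phi_2\in C_0^\infty((1/4,4))$ equal $1$ near $[1/2,2]$, $\supp\phi$ and $\supp\phi_1$ respectively. The function $\psi\in C_0^\infty((1/8,8))$ equals $1$ near $I$.
\item For a function of $\lambda$ with values in a Banach space we write $a(\lambda)=\int e^{i\lambda\tau}\hat a(\tau)d\tau$. A prime denotes $\partial_\lambda$, and $\tau_-=\max(-\tau,0)$.
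\end{itemize}

\section{The stationary formulas and preliminary estimates}

\subsection{The resolvent}
Let $R_0(z)$ and $R(z)$ be the resolvents of $H_0$ and $H$, and let $\zeta_k=e^{i\pi k/m}$. Partial fractions give
\begin{equation}\label{R0}
R_0(\lambda^{2m})(x,y)=\frac{\lambda^{2-2m}}{4\pi m|x-y|}\sum_{k=0}^{m-1}\zeta_k^2e^{i\zeta_k\lambda|x-y|},\qquad0\le\arg\lambda<\frac\pi m.
\end{equation}
For $\lambda>0$ this is the limit from the upper half plane, denoted by $R_0^+$. Write $V=wUw$, so that $|U|\le M$, and put
$$Q(\lambda)=wR_0(\lambda^{2m})w,\qquad\M(\lambda)=1+UQ(\lambda),\qquad T(z)=V-VR(z)V.$$
With $z=\lambda^{2m}$ we have $\M^{-1}=1-UwR(z)w$, and therefore
\begin{equation}\label{RT}
R=R_0-R_0TR_0,\qquad T=w\M^{-1}Uw,\qquad\|\M(\lambda)^{-1}\|\le1+M/|\Im z|.
\end{equation}
By \eqref{R0}, $Q$ is of class $C^{25}$ in the Hilbert--Schmidt norm up to the positive axis. For $\lambda\ge1$ and $l\le3$,
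\begin{equation}\label{Qhigh}
\|\partial_\lambda^lQ\|_\HS\lesssim\lambda^{2-2m},\qquad\text{and}\qquad\|\partial_\lambda^lQ\|\lesssim\lambda^{-1}\ \text{ if }m=1.
\end{equation}
The second bound is the standard high energy estimate \cite{Ag,JK}. We fix $\Lambda=C_0M$ such that $\|UQ(\lambda)\|\le1/2$ for $\lambda\ge\Lambda/4$.

\begin{lemma}\label{pole}
Near each $\lambda_0>0$, $\M^{-1}$ is the sum of a simple pole at $\lambda_0$, possibly absent, and a function of class $C^{23}$ up to the real axis. In particular $H$ has no singular continuous spectrum.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ker\M(\lambda_0)$, and let $\widetilde\M(\lambda)=\M(\lambda)(1-P+P/(\lambda-\lambda_0))$. This function is $C^{24}$, and $\widetilde\M(\lambda_0)-1$ is compact. Suppose $\widetilde\M(\lambda_0)f=0$. Then $\M(\lambda_0+it)(Pf+it(1-P)f)=O(t^2)$, so $Pf=0$ by \eqref{RT}. It follows that $\M(\lambda_0)f=0$, and so $f=0$. Thus $\widetilde\M$ is invertible near $\lambda_0$, and $\M^{-1}=(1-P+P/(\lambda-\lambda_0))\widetilde\M^{-1}$.
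\end{proof}

\subsection{The rescaled operators}
For $h\in2^{\mathbb Z}$ let
$$u_h(x)=u(x/h),\qquad V_h(x)=h^{-2m}V(x/h),\qquad H_h=H_0+V_h.$$
Let $R_h$ and $T_h$ be the operators $R$ and $T$ for $V_h$, and let $\D=R_h(i)-R_0(i)$. For $h\le\Lambda$ we have $|V_h(x)|\la|x|^{-\mu}$, which gives no uniform bound near the origin. The next lemma makes up for this. It is proved in Section \ref{s:near}.

\begin{lemma}\label{box}
There are spaces $\E_0,\E_1\subset L^\infty$ of dimension $\la1$, independent of $h$, such that for $h\le\Lambda$:

{\rm(i)} $\|\omega^{-1}\D\omega^{-1}\|\la1$;

{\rm(ii)} if $u\in C_0^\infty$ and $(u,e)=0$ for all $e\in\E_j$, then $\|\omega^{-1}\D u_h\|_2\la\int\varpi_j|u_h|$;

{\rm(iii)} $\|\jp x^{-2}R_h(i)\|_\HS\la1$.
\end{lemma}

Let $J=(H_0+1)^{-1}$. Our main object is
$$\mathbf G(z)=\omega^{-1}JT_h(z)J\omega^{-1},\qquad G(\lambda)=\mathbf G(\lambda^{2m}+i0).$$
It is symmetric for the bilinear pairing, and $\mathbf G(\bar z)=\mathbf G(z)^*$. For $\theta\in S^2$ define
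$$e_\theta(\lambda)=\phi_1(\lambda)\,\omega\,e^{-i\lambda\theta\cdot x}\in L^2(\R^3),\qquad(\gamma(\lambda)f)(\theta)=(f,e_\theta(\lambda)),\qquad Y=\gamma G.$$
Since $s$ is large, $e_\theta$ is $C^{25}$ in $\lambda$ and $C^{n_0}$ in $\theta$. Hence $\gamma$ is a $C^{25}$ family of Hilbert--Schmidt operators from $L^2(\R^3)$ to $H^{n_0}(S^2)$.

\begin{lemma}\label{G}
Let $h\le\Lambda$.

{\rm(i)} $\|\mathbf G(z)\|\la|\Im z|^{-1}$ for $|z|\lesssim1$, and $\|\widehat{\phi_2G}(\tau)\|\la\jp{\tau_-}^{-N}$ for each fixed $N$.

{\rm(ii)} Away from the poles, $G'=-G\A G$. Here $\A\in C^{24}$ is symmetric and independent of $V$ and $h$.

{\rm(iii)} On $I$, $G=\sum_j\Pi_j(\lambda-\lambda_j+i0)^{-1}+C^{23}$ with $\Pi_j\ge0$. The $\lambda_j^{2m}$ are the eigenvalues of $H_h$ with $\lambda_j\in I$. Their multiplicities are $\rank\Pi_j$, and $\sum_j\rank\Pi_j\la1$.

{\rm(iv)} There is a fixed smooth $c_1(\lambda)>0$ such that, away from the poles,
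\begin{equation}\label{opt}
\phi_1^2(G-G^*)=-ic_1Y^*Y.
\end{equation}
Moreover $\int\|Y\|_\HS^2\,d\lambda\la1$, and $\Pi_je_\theta(\lambda_j)=0$ for all $j$ and $\theta$.
\end{lemma}

\begin{proof}
Let $B=\omega^{-1}JV_hR_h(i)=-\omega^{-1}J(H_0-i)\D$. We have $T_h(i)=-(H_0-i)\D(H_0-i)$, and $J(H_0-i)$ is bounded on weighted $L^2$ spaces. So Lemma \ref{box} gives
\begin{equation}\label{B}
\|\mathbf G(i)\|+\|B\omega^{-1}\|+\|B\,1_{[0,5^{2m}]}(H_h)\|_\HS\la1.
\end{equation}
From $R_h(z)-R_h(i)=(z-i)R_h(i)\big(1+(z+i)R_h(z)\big)R_h(-i)$ we get
\begin{equation}\label{herg}
\mathbf G(z)=\mathbf G(i)-(z-i)BB^*-(1+z^2)BR_h(z)B^*.
\end{equation}
Now $(r-\lambda-i0)^{-1}=i\int_0^\infty e^{i(\lambda-r)\tau}d\tau$. Hence the Fourier transform of $\phi_2(\lambda)(E-\lambda^{2m}-i0)^{-1}$ is $O(\jp{\tau_-}^{-N})$ uniformly in $E\in\R$. The spectral theorem gives (i).

Put $\mathcal R(z)=\omega\big(z+(z+1)^2R_0(z)\big)\omega$. The identity $T_h(z)-T_h(z')=-T_h(z)(R_0(z)-R_0(z'))T_h(z')$ becomes
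\begin{equation}\label{ric}
\mathbf G(z)-\mathbf G(z')=-\mathbf G(z)\big(\mathcal R(z)-\mathcal R(z')\big)\mathbf G(z').
\end{equation}
This gives (ii), with $\A=\partial_\lambda\mathcal R(\lambda^{2m}+i0)$.

By Lemma \ref{pole} and \eqref{herg}, $G$ has the form in (iii) with $\Pi_j=c_jBP_jB^*$. Here $c_j\sim1$ and $P_j$ is the eigenprojection. An eigenfunction annihilated by $B$ is annihilated by $V_h$, so it is an eigenfunction of $H_0$ and vanishes. Thus $\rank\Pi_j=\rank P_j$. The double pole in (ii) gives $\Pi_j=\Pi_j\A(\lambda_j)\Pi_j$, so the nonzero eigenvalues of $\Pi_j$ are $\gtrsim1$. Therefore $\sum\rank\Pi_j\lesssim\sum\operatorname{tr}\Pi_j\la1$ by \eqref{B}.

The jump of $R_0$ across the axis has kernel $ic\lambda^{3-2m}\int_{S^2}e^{i\lambda\theta\cdot(x-y)}d\theta$ with $c>0$. So \eqref{ric} gives \eqref{opt}. By \eqref{herg}, $i(G-G^*)$ is a smooth positive multiple of the spectral density of $H_h$ placed between $B$ and $B^*$. Take the trace and use \eqref{B} to get the bound for $Y$. In particular $Y$ has no pole, which is the last assertion.
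\end{proof}

\subsection{Some spaces and multiplier estimates}
Define
$$\varrho_\alpha(\tau)=\jp\tau^\alpha\jp{\tau_-}^{10},\qquad\|a\|_{r,\alpha}=\|\varrho_\alpha\hat a\|_{L^r},\qquad\|a\|_{(p_i)}=\|\jp\tau^{\nu_i}\hat a\|_{L^{p_i}},$$
and let $\W^r_\alpha$ be the space with norm $\|\cdot\|_{r,\alpha}$. The factor $\jp{\tau_-}^{10}$ expresses approximate causality. For $|\alpha|,|\beta|\le5$,
\begin{equation}\label{wt}
\varrho_{\min(\alpha,\beta,\alpha+\beta)}(\tau+\tau')\lesssim\varrho_\alpha(\tau)\varrho_\beta(\tau').
\end{equation}
For $\alpha,\beta\ge0$ this is Peetre's inequality, and the other cases reduce to $\alpha,\beta\le0$. It is then clear if $\tau,\tau'$ have the same sign, or if $-\tau/2\le\tau'<0$. If $\tau>0$ and $\tau'<-\tau/2$, the left side is $\lesssim\jp{\tau'}^{10+\alpha+\beta}$ and the right side is $\gtrsim\jp{\tau'}^{10+\alpha+\beta}$.

The following rules will be used without comment:
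\begin{align*}
&\W^{r_1}_\alpha\cdot\W^{r_2}_\beta\subset\W^r_{\min(\alpha,\beta,\alpha+\beta)}\quad\text{if }\ 1+\tfrac1r=\tfrac1{r_1}+\tfrac1{r_2};\\
&\W^{r_1}_\alpha\subset\W^r_{\alpha-1/r+1/r_1-\ep}\quad\text{if }\ r\le r_1;\\
&\|a\|_{r,\alpha}\sim\|a\|_{r,\alpha-1}+\|a'\|_{r,\alpha-1}\sim\|a-a''\|_{r,\alpha-2}.
\end{align*}
Functions of class $C^{18}$ supported in $I$ belong to $\W^r_\alpha$ for $\alpha\le5$.

\begin{lemma}\label{super}
Let $j\in\{0,1\}$. Let $A(\lambda,y)$ be supported in $\lambda\in I$, with $\|A(\cdot,y)\|_{C^N}\le\jp y^{-j}$, and let
$$k(\lambda)=\int e^{i\lambda|y|}\jp y^{-1}A(\lambda,y)u(y)\,dy.$$
If $N=3$, then $\|k\|_{(p)}\lesssim\|u\|_p$. If $N=20$, then $\|k\|_{p,\nu+j}+\mathfrak t(k)\lesssim\|u\|_p$, where $\mathfrak t(k)=\sup_{\tau<0}\jp\tau^{15}\|\hat k(\tau)\|$.
\end{lemma}

\begin{proof}
We have $\|\hat k(\tau)\|\lesssim\int\jp{\tau-|y|}^{-N}\jp y^{-1-j}|u(y)|dy$. Use polar coordinates, Young's inequality and the bound $\jp r^{\nu-1}r^2\le r^{2/p}$.
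\end{proof}

In the next two lemmas $\Phi$ is a bounded function supported in $[1/2,2]$ with $\|\Phi(|D|)\|_{p\to q}\le1$. The functions $a_1,a_2$ take values in $\mathbb C$ or in $L^2(\R^3)$, and $\hat a_i\in L^1$. The remaining three lemmas of this section are proved in Section \ref{s:mult}.

\begin{lemma}\label{test}
We have $|\int\Phi\,(a_1,a_2)\,d\lambda|\lesssim\|a_1\|_{(p_1)}\|a_2\|_{(p_2)}$. If $\hat a_1$ and $\hat a_2$ both vanish for $|\tau|<\rho$, the right side may be multiplied by $\jp\rho^{-\kappa}$.
\end{lemma}

\begin{lemma}\label{para}
If $0\le\alpha_1,\alpha_2\le1$ and $\alpha_1+\alpha_2<1+\kappa$, then
$$\Big|\int\Phi\,(1+\partial_\lambda)^{-1}(a_1,a_2)\,d\lambda\Big|\lesssim\|a_1\|_{p_1,\nu_1-\alpha_1}\|a_2\|_{p_2,\nu_2-\alpha_2}.$$
\end{lemma}

\begin{lemma}\label{comp}
Let $-2<\alpha<0$. Let $Z(\lambda)$ take values in the Hilbert--Schmidt class, with $\|Z\|_{2,0}\le1$ for that norm. Then $\|Zf\|_{2,\alpha-1/2}\lesssim\|f\|_{2,\alpha}$. For every $0<\eta<1$ there is a subspace of $\W^2_\alpha$ of codimension $O(\eta^{-4})$ on which $\|Zf\|_{2,\alpha-1/2}\le\eta\|f\|_{2,\alpha}$.
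\end{lemma}

\section{The general strategy and the nonresonant scales}\label{s:gen}

It suffices to consider real $u,v\in C_0^\infty$. We assume from now on that they annihilate $\E_0+\E_1$ and all eigenfunctions of $H$. Then
\begin{equation}\label{sum}
(F(H)u,v)=(F(H_0)u,v)+\sum_h\Delta_h,\qquad\Delta_h=(F_h(H)u,v)-(F_h(H_0)u,v).
\end{equation}
The scales $h>\Lambda$ are perturbative. The others are divided into two classes by the following proposition, which is proved in Appendix \ref{app}.

\begin{proposition}\label{count}
There is a set of $O(M^2)$ dyadic numbers outside of which every $h\le\Lambda$ satisfies $\sup_{\lambda\in I}\|G(\lambda)\|\la1$. Moreover $H$ has $O(M^2)$ nonpositive eigenvalues, counted with multiplicity.
\end{proposition}

We call the scales $h\le\Lambda$ in this set \emph{resonant}, and the other scales $h\le\Lambda$ \emph{nonresonant}. A nonresonant scale carries no eigenvalue, and neither does a scale $h>\Lambda$. By Lemma \ref{G}(iii), the conditions imposed so far thus have codimension $\la1$.

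Fix $h\le\Lambda$. Let $j=0$ if $p<3/2$ and $j=1$ if $p>3/2$, and put
$$\mathfrak n(u)=\|\psi(|D|)u_h\|_p+\int\varpi_j|u_h|,\qquad c_h(u)=h^{-3/p}\mathfrak n(u).$$
For $v$ we use the same notation with $p_2=q'$ in place of $p$. Our goal is
\begin{equation}\label{goal}
|\Delta_h|\la\|F_h(H_0)\|_{p\to q}\,c_h(u)\,c_h(v).
\end{equation}

Write $(1+H_h^2)^{-1}u_h=u^0+d_u$, where $u^0=(1+H_0^2)^{-1}u_h$ and $d_u=\Im\D u_h$. Define
$$k_u^0=\phi\,\omega(H_0+1)R_0^+u^0,\qquad k_u=\phi\,\omega(H_0+1)R_0^+(u^0+d_u),\qquad\ell_u=\phi\,\omega^{-1}Jd_u .$$
Let $\Phi_h(\lambda)=F(h^{2m}\lambda^{2m})\varphi(\lambda)$. Stone's formula and \eqref{RT} give
\begin{equation}\label{stone}
\begin{split}
\Delta_h&=\frac{2m}{\pi h^3}\int\Phi_h(\lambda)\lambda^{2m-1}(1+\lambda^{4m})^2\,\Im\Omega(\lambda)\,d\lambda,\\
\Omega&=(k_u^0,\ell_v)+(\ell_u,k_v)-(Gk_u,k_v).
\end{split}
\end{equation}
Multiplying $\Phi_h$ by a fixed smooth function, or conjugating it, changes $\|\Phi_h(|D|)\|_{p\to q}$ by at most a constant factor. Also $\|\Phi_h(|D|)\|_{p\to q}=h^{3/q-3/p}\|F_h(H_0)\|_{p\to q}$. Hence \eqref{goal} follows from
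\begin{equation}\label{goal2}
\Big|\int\Phi\,\Omega\,d\lambda\Big|\la\mathfrak n(u)\,\mathfrak n(v)\qquad\text{for all $\Phi$ as in Lemma \ref{test}}.
\end{equation}

By a \emph{source} we mean a function $k$ together with a decomposition
$$k=\int_{S^2}g_\theta\,e_\theta\,d\theta+k^\sharp .$$
Here the scalar functions $g_\theta$ and the $L^2$-valued function $k^\sharp$ are $C^{20}$, uniformly in $\theta$, and are supported in $\supp\phi$.

\begin{lemma}\label{source}
We have $\|\ell_u\|_{C^{20}}\la\mathfrak n(u)$. Each of $k_u^0$ and $k_u$ is a source that depends linearly on $u$, with
$$\int_{S^2}\|g_\theta\|_{p,\nu}\,d\theta+\|k^\sharp\|_{p,\nu+1}+\mathfrak t(k)+\mathfrak t(k^\sharp)\la\mathfrak n(u).$$
\end{lemma}

\begin{proof}
By Lemma \ref{box}(ii), the $C^{20}$ norms of $\ell_u$ and of $k_u-k_u^0=\phi\,\omega(1+(1+\lambda^{2m})R_0^+)d_u$ are $\la\int\varpi_j|u_h|$. For $\lambda\in I$ and a suitable smooth $c(\lambda)$,
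$$\frac{|\xi|^{2m}+1}{(1+|\xi|^{4m})(|\xi|^{2m}-\lambda^{2m}-i0)}=\frac{4\pi c(\lambda)\psi(|\xi|)}{|\xi|^2-\lambda^2-i0}+r(\lambda,\xi),$$
where $r$ is a smooth symbol of order $-2$. The kernel of $r(\lambda,D)$ and its $\lambda$-derivatives lie in every weighted $L^2$ space. So $r$ contributes a term of $C^{20}$ norm $\lesssim\int\jp y^{-2}|u_h|$. With $u_1=\psi(|D|)u_h$ we conclude that
\begin{equation}\label{rep}
k=\phi\,c\int\frac{\omega(x)e^{i\lambda|x-y|}}{|x-y|}u_1(y)\,dy+k^{\rm sm},\qquad\|k^{\rm sm}\|_{C^{20}}\la\int\varpi_j|u_h|.
\end{equation}
The same argument gives \eqref{rep} with $u_1=u_h$.

For $|x|\le|y|/2$ we have $|x-y|=|y|-x\cdot y/|y|+O(|x|^2/|y|)$. For $|x|>|y|/2$ we use the decay of $\omega$ and the local square integrability of $|x-y|^{-1}$. This gives, on $\supp\phi$,
\begin{equation}\label{far}
\frac{\omega(x)e^{i\lambda|x-y|}}{|x-y|}=\frac{e^{i\lambda|y|}}{\jp y}\big(e_{y/|y|}(\lambda)+A(\lambda,y)\big),\qquad\|A(\cdot,y)\|_{C^{20}(L^2_x)}\lesssim\jp y^{-1}.
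\end{equation}
Put $g_\theta=\phi\,c\int_0^\infty e^{i\lambda r}\jp r^{-1}r^2u_1(r\theta)\,dr$, and let $k^\sharp$ collect the other terms. Then $\|g_\theta\|_{p,\nu}^p\lesssim\int|u_1(r\theta)|^pr^2dr$. The remaining bounds follow from Lemma \ref{super}.
\end{proof}

In particular $\|k_u\|_{(p)}+\|k_u^0\|_{(p)}+\|\ell_u\|_{(p)}\la\mathfrak n(u)$. By Lemma \ref{test}, the first two terms of $\Omega$ satisfy \eqref{goal2} at every scale. If $h$ is nonresonant, Lemma \ref{G}(ii) gives $\|G\|_{C^{20}(I)}\la1$. Then $\|Gk_u\|_{(p)}\la\mathfrak n(u)$, and the third term satisfies \eqref{goal2} as well. This proves \eqref{goal} at the nonresonant scales.

\section{The resonant scales}

In this section $h\le\Lambda$ is arbitrary and we have no pointwise bound for $G$. We write $G$ and $\A$ for $\phi_2G$ and $\phi_2\A$. All identities below contain a factor supported in $\supp\phi_1$, so they are not affected. A statement such as $Y\in\W^2_0$ includes the bound $\la1$ for the norm.

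\subsection{The action on plane waves}
Let $y_\theta=Ge_\theta$, so that $(Yf)(\theta)=(f,y_\theta)$. By Lemma \ref{G}(iv), $y_\theta$ and $Y$ have no poles.

\begin{lemma}\label{plane}
We have $G\in\W^\infty_0$, and $Y\in\W^2_0$ for the Hilbert--Schmidt norm. Uniformly in $\theta$, we have $y_\theta\in\W^2_{-\ep}$ and $Ye_\theta\in\W^1_{-3\ep}$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{G}(i). The same bound gives $\|\hat Y(\tau)\|_\HS\la\jp\tau^{-15}$ for $\tau<0$. For $\tau>0$ we use Plancherel's theorem and Lemma \ref{G}(iv).

Regard $y_\theta$ as a function of $\theta$. We have just shown that it lies in $\W^2_0$ with values in $L^2(S^2;L^2)$. Since $G\in\W^2_{-1}$, it lies in $\W^2_{-1}$ with values in $H^{n_0}(S^2;L^2)$. For each $\tau$ apply the inequality
\begin{equation}\label{GN}
\|g\|_{L^\infty(S^2)}\lesssim\|g\|_{L^2(S^2)}^{1-1/n_0}\|g\|_{H^{n_0}(S^2)}^{1/n_0}.
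\end{equation}
H\"older's inequality in $\tau$ then gives $y_\theta\in\W^2_{-\ep}$.

It follows that $Y\in\W^1_{-1/2-\ep}$ and $y_\theta\in\W^1_{-1/2-2\ep}$. By Lemma \ref{G}(ii),
$$(Ye_\theta)'=\gamma'y_\theta+Ye_\theta'-Y\A y_\theta\in\W^1_{-1-3\ep}.$$
Also $Ye_\theta=\gamma y_\theta\in\W^1_{-1-3\ep}$. This proves the last claim.
\end{proof}

\subsection{An a priori estimate}
Let $k$ be a source with $\Pi_jk(\lambda_j)=0$ for all $j$. By Lemma \ref{G}(iii), this imposes $\la1$ conditions. Put
$$f=Gk,\qquad b=\gamma f=Yk,\qquad[k]_{r,\alpha}=\int_{S^2}\|g_\theta\|_{r,\alpha}\,d\theta+\|k^\sharp\|_{r,\alpha+1/2}.$$
The function $f$ is $C^{19}$ with compact support. So the norms of $f$ below are finite, although not yet controlled.

Differentiating $f$ twice with Lemma \ref{G}(ii) gives $f''=G(k''-2\A f'-\A'f)$. Hence
$$b-b''=-Yk''+Z_0f+Z_1f',\qquad Z_0=\gamma-\gamma''+Y\A',\qquad Z_1=2(Y\A-\gamma').$$
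Here $Z_0,Z_1\in\W^2_0$ for the Hilbert--Schmidt norm. Accordingly we write $b=b^{(1)}+b^{(2)}$, where
$$b^{(1)}=-(1-\partial_\lambda^2)^{-1}Yk'',\qquad b^{(2)}=(1-\partial_\lambda^2)^{-1}(Z_0f+Z_1f').$$
We have $Yk''=\int g_\theta''\,Ye_\theta\,d\theta+Y\tilde k$, where $\|\tilde k\|_{r,\alpha-3/2}\lesssim[k]_{r,\alpha}$. Since $Ye_\theta\in\W^1_{-3\ep}$ and $Y\in\W^1_{-1/2-\ep}$,
\begin{equation}\label{b1}
\|b^{(1)}\|_{r,\alpha-3\ep}\la[k]_{r,\alpha},\qquad0\le\alpha\le1.
\end{equation}
For $-1<\delta<1$, Lemma \ref{comp} with $\alpha=\delta-1$ gives
\begin{equation}\label{b2}
\|b^{(2)}\|_{2,\delta+1/2}\la\|f\|_{2,\delta}.
\end{equation}
It also shows that the constant in \eqref{b2} can be replaced by any $\eta\in(0,1)$, at the cost of $\la\eta^{-4}$ linear conditions on $f$.

\begin{proposition}\label{apriori}
Let $0<\delta\le1-3\ep$. For all sources $k$ in a subspace of codimension $\la1$, we have $\Pi_jk(\lambda_j)=0$ and
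$$\|Gk\|_{2,\delta}\la[k]_{1,\delta+3\ep}+\mathfrak t(k).$$
\end{proposition}

\begin{proof}
Call the right side $N(k)$. It dominates $\|\hat k\|_{L^1}$. By Lemma \ref{G}(i), $\|\hat f(\tau)\|\la\jp\tau^{-14}N(k)$ for $\tau<0$.

To treat $\tau>0$ we solve for $f$ backwards in $\tau$. By \eqref{opt},
$$f=G^*k-ic_1Y^*b.$$
Let $\hat\zeta\in C_0^\infty((0,\infty);L^2)$ with $\|\zeta\|_{2,-\delta}\le1$. Since $\overline{e_\theta}=e_{-\theta}$,
\begin{align*}
\int\jp{f,\zeta}\,d\lambda={}&\int_{S^2}\!\int g_\theta\,\overline{(\zeta,y_{-\theta})}\,d\lambda\,d\theta+\int\jp{k^\sharp,G\zeta}\,d\lambda\\
&-i\int\jp{b^{(1)},c_1Y\zeta}\,d\lambda-i\int\jp{b^{(2)},c_1Y\zeta}\,d\lambda .
\end{align*}
The poles of $G$ contribute nothing, because $\Pi_jk^\sharp(\lambda_j)=0$. By Lemmas \ref{plane} and \ref{comp},
$$(\zeta,y_{-\theta})\in\W^\infty_{-\delta-\ep},\qquad G\zeta\in\W^\infty_{-\delta-1/2-\ep},\qquad c_1Y\zeta\in\W^\infty_{-\delta}\cap\W^2_{-\delta-1/2}.$$
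Apply Parseval's identity to each term and use $\varrho_\alpha\varrho_{-\alpha}\ge1$. Taking the supremum over $\zeta$, we find
$$\|f\|_{2,\delta}\la N(k)+\|b^{(1)}\|_{1,\delta}+\|b^{(2)}\|_{2,\delta+1/2}.$$
The second term is $\la N(k)$ by \eqref{b1}. The third is at most $\eta\|f\|_{2,\delta}$ after $\la\eta^{-4}$ further conditions. With $\eta=cM^{-a}$ for suitable $c$ and $a$, it is absorbed by the left side.
\end{proof}

\subsection{The bilinear estimate}
We now take $k=k_u$. The next proposition holds for each of the exponents $p_1,p_2$.

\begin{proposition}\label{lin}
For all $u$ in a subspace of codimension $\la1$, we have $\Pi_jk_u(\lambda_j)=0$, and $f=Gk_u$ satisfies
$$\|f\|_{p,\nu-1/2-5\ep}+\sup_\theta\|(f,e_\theta)\|_{p,\nu-6\ep}\la\mathfrak n(u).$$
\end{proposition}

\begin{proof}
Normalize $\mathfrak n(u)=1$. Since $\nu-1+1/p=\sigma$, Lemma \ref{source} gives $\int\|g_\theta\|_{1,\sigma-\ep}\,d\theta\la1$ and $k^\sharp\in\W^1_{1+\sigma-\ep}$. We claim that $f\in\W^2_{\sigma-4\ep}$ on a subspace of codimension $\la1$.

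If $\sigma>0$, this is Proposition \ref{apriori} with $\delta=\sigma-4\ep$. If $\sigma<0$, write $f=\int g_\theta y_\theta\,d\theta+Gk^\sharp$. The first term is in $\W^2_{\sigma-2\ep}$ by Lemma \ref{plane}. To the second we apply Proposition \ref{apriori}, for the source $k^\sharp$ and with $\delta=\ep$. This is allowed because $1+\sigma-\ep\ge1/2+4\ep$. The claim follows.

Now $\W^2_{\sigma-4\ep}\subset\W^p_{\nu-1/2-5\ep}$, which is the first bound. By \eqref{b1} and \eqref{b2},
$$b^{(1)}\in\W^p_{\nu-3\ep},\qquad b^{(2)}\in\W^2_{\sigma+1/2-4\ep}\subset\W^p_{\nu-5\ep},$$
with values in $L^2(S^2)$. Also $b=\gamma f\in\W^p_{\nu-1}$ with values in $H^{n_0}(S^2)$. Since $b(\theta)=(f,e_\theta)$, the second bound follows from \eqref{GN}.
\end{proof}

We can now prove \eqref{goal2} for the term $(Gk_u,k_v)$, when $u$ and $v$ lie in these subspaces. Put $k_1=k_u$, $k_2=k_v$ and $f_i=Gk_i$. By Lemma \ref{G}(ii) and the symmetry of $G$,
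$$(1+\partial_\lambda)(Gk_1,k_2)=(k_1',f_2)+(f_1,k_2')+(f_1,k_2)-(\A f_1,f_2).$$
Write $k_i'=\int g_{i,\theta}'e_\theta\,d\theta+\tilde k_i$. By Lemma \ref{source}, $k_i$ and $\tilde k_i$ are bounded in $\W^{p_i}_{\nu_i}$. The right side thus consists of
$$\int g_{1,\theta}'\,(f_2,e_\theta)\,d\theta,\qquad\int(f_1,e_\theta)\,g_{2,\theta}'\,d\theta,$$
and of pairings $(a_1,a_2)$ with $a_i\in\W^{p_i}_{\nu_i-1/2-5\ep}$. Apply Lemma \ref{para} with $(\alpha_1,\alpha_2)$ equal to $(1,6\ep)$, $(6\ep,1)$ and $(\frac12+5\ep,\frac12+5\ep)$ respectively. Since $10\ep<\kappa$, we obtain \eqref{goal2}. Thus \eqref{goal} holds at each resonant scale, at the cost of $\la1$ further conditions.

\section{The high energy part}

\begin{proposition}\label{high}
For $h>\Lambda$,
$$|\Delta_h-\mathfrak B(F_h)|\la h^{-1}\|F_h(H_0)\|_{p\to q}\|u\|_p\|v\|_{q'}.$$
Here $\mathfrak B=0$ if $m\ge2$. If $m=1$, then $\mathfrak B$ is linear and $|\mathfrak B(F)|\la\|F(H_0)\|_{p\to q}\|u\|_p\|v\|_{q'}$ for bounded $F$ with compact support in $(0,\infty)$.
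\end{proposition}

\begin{proof}
\underline{(i) The case $m\ge2$.} By \eqref{RT},
$$\Delta_h=-\frac{2m}{\pi h^3}\int\Phi_h\lambda^{2m-1}\Im\big(T_hR_0^+u_h,R_0^+v_h\big)\,d\lambda,$$
and $(T_hf_1,f_2)=h^{3-2m}(Tf_1(h\,\cdot),f_2(h\,\cdot))$, where $T$ is evaluated at $(h\lambda)^{2m}$. Write $T=V-wt(\lambda)w$ with $t(\lambda)=(UQ\M^{-1}U)(h\lambda)$. By \eqref{Qhigh}, the $C^2(I)$ norm of $t$ in the Hilbert--Schmidt class is $\la h^{4-2m}\le1$. By the Cauchy--Schwarz inequality, the kernel of $t$ satisfies
$$\iiint\jp\tau\,|\widehat{\phi t}(\tau;x,y)|\,w(x)w(y)\,d\tau\,dx\,dy\la1.$$
Since $\sum\zeta_k^2=0$, the kernel \eqref{R0} is $e^{i\lambda|x-y|}\jp{x-y}^{-1}$ times an amplitude that is bounded in $C^3(I)$. By Lemma \ref{super}, $\|\phi\,(R_0^+u_h)(x)\|_{(p)}\lesssim\|u_h\|_p$ uniformly in $x$, and likewise for $v$. Apply Lemma \ref{test} for each $(x,y)$ and integrate. This gives the assertion with the factor $h^{3-2m}\le h^{-1}$.

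\underline{(ii) The case $m=1$.} Expand
$$T=\sum_{l<N}V(-R_0V)^l+w\mathcal T_Nw,\qquad\mathcal T_N=(-UQ)^N\M^{-1}U.$$
By \eqref{Qhigh}, $\|\mathcal T_N(h\,\cdot)\|_{C^3(I)}\le C_NM^{N+1}h^{3-N}$. Consider $\lambda\mapsto\phi(\lambda)wR_0^+(h^2\lambda^2)u$. By \eqref{far} with $w$ in place of $\omega$, and the substitution $y\mapsto y/h$, it has the form in Lemma \ref{super}. The amplitude is bounded in $C^3$ by a fixed power of $h$. By Lemma \ref{test}, the contribution of $\mathcal T_N$ to $\Delta_h$ is at most $C_NM^{N+1}h^{C_1-N}\|F_h(H_0)\|_{p\to q}\|u\|_p\|v\|_{q'}$, with $C_1$ independent of $N$. We fix $N\ge C_1+1$.

Let $\mathfrak B(F)$ be the contribution to Stone's formula of the Born terms $R_0(-VR_0)^l$, $1\le l\le N$. We use the following theorem of Yajima \cite{Ya95}; see also \cite[Section 4]{BS}. For small real $g$,
$$W_-(H_0+gV,H_0)=\sum_{l\ge0}g^lW_l,\qquad\|W_l\|_{r\to r}\le\big(C\|\jp x^2V\|_2\big)^l,\quad1\le r\le\infty.$$
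Compare the coefficients of $g^l$ in $F(H_0+gV)=W_-F(H_0)W_-^*$. This gives
$$\mathfrak B(F)=\sum_{1\le l+l'\le N}(W_lF(H_0)W_{l'}^*u,v),$$
and the bound for $\mathfrak B$ follows.
\end{proof}

\section{The proofs of the main results}\label{s:main}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $p<2<q$. Consider the real $u\in C_0^\infty$ that satisfy the conditions of Section \ref{s:gen}, and those of Proposition \ref{lin} for both exponents and every resonant scale. Let $X$ be their complex span. Its codimension is $\la1$. It suffices to treat real $u,v\in X$, and for these \eqref{goal} holds for all $h\le\Lambda$.

We have
$$c_h(u)=\|\psi(|D|/h)u\|_p+h^{3/p'}\int\varpi_j(hy)|u(y)|\,dy.$$
Thus $\sup_hc_h(u)\lesssim\|u\|_p$, including for $p=1$. Together with \eqref{sum} and Proposition \ref{high}, this gives (ii).

Let $p>1$, so that $j<3/p'<j+1$. The second term of $c_h(u)$ is
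$$\lesssim\sum_{\rho\in2^{\mathbb Z}}(h\rho)^{3/p'-j}\jp{h\rho}^{-1}\|u\|_{L^p(|y|\sim\rho)}.$$
By Young's inequality for sequences, it lies in $\ell^p\subset\ell^2$ as a function of $h$. The first term lies in $\ell^2$ by the Littlewood--Paley inequality, since $p\le2$. Hence $\sum_hc_h(u)^2\lesssim\|u\|_p^2$, and likewise for $v$ when $q<\infty$.

Any sum of consecutive $F_h$ defines a multiplier of norm $\lesssim\|F(H_0)\|_{p\to q}$. So (i) follows from \eqref{sum}, \eqref{goal}, the Cauchy--Schwarz inequality and Proposition \ref{high}.

If $p<2=q$, apply the case $(p,p')$ to $|F|^2$ and use $\||F|^2(H_0)\|_{p\to p'}=\|F(H_0)\|_{p\to2}^2$. The case $p=2<q$ is the adjoint one. If $p=q=2$, any of these subspaces will do, because it lies in the absolutely continuous subspace of $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $N$ be the codimension of $X$. The closures of $X$ in $L^p$ and in $L^{q'}$ are the ranges of projections of norm at most $N+2$. Extend the form $\jp{F(H)u,v}$ to these closures and compose it with the projections. The result is bounded as stated, after enlarging $C$ and $a$. It agrees with $F(H)$ on $X\times X$, so the difference has rank at most $2N$.
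\end{proof}

\begin{proof}[Proof of Theorem \ref{disp}]
By stationary phase, $\|e^{it|D|^\alpha}\varphi(|D|/h)\|_{1\to\infty}\lesssim h^3\jp{th^\alpha}^{-3/2}$. For the sine term there is an extra factor $\jp{th^\alpha}^{-1}$. The sum over $h$ is $O(|t|^{-3/\alpha})$, except for the exponential with $\alpha=2$. So Theorem \ref{main}(ii) covers all other cases.

In the remaining case $F(H_0)=e^{-it\Delta}$, which has norm $c|t|^{-3/2}$. The resonant scales are bounded by \eqref{goal}, since there are $\la1$ of them. The scales $h>\Lambda$ are bounded by Proposition \ref{high}.

Let $h$ be nonresonant, and let $\mathfrak m_u$ be the measure $|u|\,dy+\|u\|_1\delta_0$. By \eqref{rep} with $u_1=u_h$ and by \eqref{far}, each of $k_u^0$, $k_u$ and $\ell_u$ has the form
$$h^3\int e^{ih\lambda|y|}\jp{hy}^{-1}A(\lambda,y)\,d\mathfrak m_u(y),\qquad\|A(\cdot,y)\|_{C^{20}}\la1.$$
Put $r=|x|+|y|$. Since $\|G\|_{C^{20}(I)}\la1$, formula \eqref{stone} gives
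$$|\Delta_h|\la\sum_\pm\iint\frac{h^3}{\jp{hr}}\Big|\int e^{ith^2\lambda^2\pm ihr\lambda}A^\pm_{h,x,y}(\lambda)\,d\lambda\Big|\,d\mathfrak m_u(y)\,d\mathfrak m_v(x),$$
with amplitudes supported in $I$ and bounded in $C^{20}$.

Unless $r\sim|t|h$, the inner integral is $O(\jp{th^2}^{-2})$, and $\sum_hh^3\jp{th^2}^{-2}\lesssim|t|^{-3/2}$. For fixed $x,y$, only $O(1)$ scales satisfy $r\sim|t|h$. For these the inner integral is $O(|th^2|^{-1/2})$, and $h^3(hr)^{-1}|th^2|^{-1/2}\sim|t|^{-3/2}$. Summation over $h$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
As in \cite{MWY1}, take a smooth $g>0$ equal to $|x|^{-1}$ for $|x|\ge1$, and let $V=-H_0g/g\in C_0^\infty$. For $h\le1$ put $g^h=\chi(hx)g$. Then $\|g^h\|_2+h^{-2m}\|Hg^h\|_2\lesssim h^{-1/2}$. For $F(E)=(1+h^{-4m}E^2)^{-1}$ we have $\|F(H_0)\|_{3/2\to3}=Ch$.

Suppose that \eqref{mainest} holds on a subspace $X$ of finite codimension. Then
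$$|\jp{u,g^h}|^2\lesssim h^{-1}\jp{F(H)u,u}\lesssim\|u\|_{3/2}^2,\qquad u\in X.$$
By the Hahn--Banach theorem, $g^h$ stays at bounded $L^3$ distance from the annihilator of $X$ in $L^3$, which has finite dimension. Since $\|g^h\|_3\to\infty$ as $h\to0$, a subsequence of $g^h/\|g^h\|_3$ converges in $L^3$ to a unit vector. But these functions tend to zero pointwise, which is a contradiction.
\end{proof}

\section{The proofs of the technical lemmas}

\subsection{The proof of Lemma \ref{box}}\label{s:near}
We begin with an elliptic estimate modulo a fixed space.

\begin{lemma}\label{ell}
For $j=0,1$ there is a space $\E_j\subset L^\infty$ of dimension $\la1$ with the following property. If $h\le\Lambda$ and $f\in H^{2m}$ is supported in $\{|x|\le2\}$, then there is $e\in\E_j$, depending linearly on $f$, such that
$$|f(x)-e(x/h)|\la\varpi_j(x)\|H_hf\|_2.$$
\end{lemma}

\begin{proof}
Let $\Gamma=c_m|x|^{2m-3}$ be the fundamental solution of $H_0$, and let $d=2m-2+j$. Let $K$ be the operator with kernel
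$$K(x,y)=\Gamma(x-y)-(1-\chi(x))\sum_{|\beta|<d}\frac{(-y)^\beta}{\beta!}\partial^\beta\Gamma(x).$$
Use Taylor's formula for $|x|\ge2\jp y$, and estimate each term separately otherwise. This gives
$$|K(x,y)|\lesssim\frac{\jp y^d}{\jp x^j|x-y|},\qquad|\nabla_xK(x,y)|\lesssim\jp y^d(1+|x-y|^{-2}).$$
Hence $KV$ maps the unit ball of $L^\infty$ to functions that are $O(M\jp x^{-1-j})$ and have Lipschitz constant $O(M)$. Let $\mathbb E$ average over the cubes of a grid of side $c/M$ inside a cube of side $CM$, and vanish outside. Its rank is $O(M^6)$, and $K_2=(1-\mathbb E)KV$ has norm at most $1/2$ on $L^\infty$. We put
$$\E_j=KV(1+K_2)^{-1}\operatorname{Ran}\mathbb E.$$

Let $g(x)=f(hx)$, and normalize $\|H_hf\|_2=1$, so that $\|Hg\|_2=h^{2m-3/2}$. Since $g$ has compact support, the moments of $H_0g$ of order less than $2m$ vanish. Therefore $g=KH_0g=KHg-KVg$. Since $Hg$ is supported in $\{|y|\le2/h\}$, the Cauchy--Schwarz inequality gives
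$$|KHg(x)|\la(h\jp x)^{-j}\jp{hx}^{-1}.$$
From $(1+K_2)g=KHg-\mathbb EKVg$ we get $g=r+e_0$, where $\|r\|_\infty\la h^{-j}$ and $e_0\in(1+K_2)^{-1}\operatorname{Ran}\mathbb E$. Substituting once more,
$$g+KVe_0=KHg-KVr .$$
Finally, $|KVr|\la h^{-j}\jp x^{-1-j}\la\varpi_j(hx)$. So $e=-KVe_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{box}]
Let $\vartheta=1-\chi$. With all resolvents evaluated at $i$,
$$\D=R_h\chi-\chi R_0-R_h\big([H_0,\vartheta]+V_h\vartheta\big)R_0 .$$
The operator $R_0(i)$ is bounded from $\jp x^{2s}L^2$ to $\jp x^{2s}H^{2m}$, and $|V_h\vartheta|\la\jp x^{-2s}$. Hence $\|\D\omega^{-2}\|\la1$. By transposition $\|\omega^{-2}\D\|\la1$, and interpolation gives (i).

Let $g\in C_0^\infty$ with $\|g\|_2=1$. Put $f=\D\omega^{-1}g$ and $f_0=R_0(i)\omega^{-1}g$. Then $\|\omega^{-1}f\|_2\la1$, $\|\omega f_0\|_{H^{2m}}\lesssim1$, and $(H_0-i)f=-V_h(f+f_0)$. Interior estimates for $H_0$ show that the $H^{2m}$ norm of $f$ on the ball $B(x,1/4)$ is $\la\jp x^{-s}$ for $|x|\ge1$. In particular $|\vartheta f|\la\jp x^{-s}$, and
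$$H_h\chi(f+f_0)=i\chi(f+f_0)+\chi\omega^{-1}g+[H_0,\chi](f+f_0)$$
has $L^2$ norm $\la1$. Apply Lemma \ref{ell} to $\chi(f+f_0)$, and note that $\chi f_0$ is bounded. We obtain
\begin{equation}\label{fe}
|f(x)-e(x/h)|\la\varpi_j(x),
\end{equation}
with $e\in\E_j$ depending linearly on $g$. If $u$ annihilates $\E_j$, then $(\omega^{-1}\D u_h,g)=(u_h,f-e(\cdot/h))$. This proves (ii).

Take $j=0$ in \eqref{fe}. Up to an operator of rank $\la1$, $\jp x^{-2}\D\omega^{-1}$ maps $L^2$ to $\jp x^{-3}L^\infty$ with norm $\la1$. Such a map has Hilbert--Schmidt norm $\la1$. By (i), the finite rank operator has norm $\la1$, and hence also Hilbert--Schmidt norm $\la1$. Since $\jp x^{-2}R_0(i)$ is Hilbert--Schmidt, (iii) follows.
\end{proof}

\subsection{The proofs of Lemmas \ref{test}--\ref{comp}}\label{s:mult}

\begin{proof}[Proof of Lemma \ref{test}]
Let $l=0$, or let $l\ge1$ with $2(l+1)^2\le\rho$. Consider the spherical harmonics $\Theta_1(\theta)=(\theta_1+i\theta_2)^l$ and $\Theta_2=\overline{\Theta_1}$. They satisfy $\|\Theta_i\|_{L^r(S^2)}\sim(l+1)^{-1/2r}$. Let $u_i$ have Fourier transform $\psi(|\xi|)|\xi|^{-1}a_i(|\xi|)\Theta_i(\xi/|\xi|)$. Then
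$$|(\Phi(|D|)u_1,u_2)|=c\|\Theta_1\|_2^2\,\Big|\int\Phi\,(a_1,a_2)\,d\lambda\Big|,$$
and $u_i(x)=c'i^l\Theta_i(x/|x|)\int\psi\,a_i\,j_l(\lambda|x|)\lambda\,d\lambda$, where $j_l$ is the spherical Bessel function. We claim that, uniformly in $l$,
$$\|u_i(x)\|\lesssim|\Theta_i(x/|x|)|\,\jp x^{-1}\sum_\pm\int\jp{\tau\pm|x|}^{-4}\|\hat a_i(\tau)\|\,d\tau.$$

For $|x|\ge(l+1)^2$ this follows from the formula
$$j_l(t)=\sum_\pm\frac{e^{\pm it}}t\sum_{n\le l}c_n^\pm t^{-n},\qquad|c_n^\pm|\le\frac{(l+1)^{2n}}{n!}.$$
For $|x|\le(l+1)^2$ we use $j_l(t)=\frac12(-i)^l\int_{-1}^1e^{itr}P_l(r)dr$, where the Legendre polynomial satisfies $|P_l|\le1$. If $l=0$, then $|x|\le1$ and the claim is clear. If $l\ge1$, then $|\tau|\ge2|x|$ on the support of $\hat a_i$. So the $\lambda$-integral is $\lesssim\int\jp\tau^{-10}\|\hat a_i\|d\tau$, which suffices.

The claim gives $\|u_i\|_{p_i}\lesssim\|\Theta_i\|_{p_i}\|a_i\|_{(p_i)}$. By the Marcinkiewicz--Zygmund theorem \cite{Gr}, a bounded operator from $L^p$ to $L^q$ extends to Hilbert space valued functions with comparable norm. We obtain the stated bound with the factor $\|\Theta_1\|_{p_1}\|\Theta_2\|_{p_2}\|\Theta_1\|_2^{-2}\sim(l+1)^{-2\kappa}$. Take $l=0$ in general, and $l\sim\rho^{1/2}$ when $\rho$ is large.
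\end{proof}

\begin{proof}[Proof of Lemma \ref{para}]
Normalize the two norms on the right to be $1$. The operator $(1+\partial_\lambda)^{-1}$ multiplies $\hat a_1(\tau_1)\otimes\hat a_2(\tau_2)$ by $\mathfrak q=(1+i\tau_1+i\tau_2)^{-1}$. Decompose $\hat a_i$ into the parts where $\rho_i\le1+|\tau_i|<2\rho_i$, with $\rho_i\ge1$ dyadic. The bound in Lemma \ref{test} is unchanged if $\hat a_i$ is multiplied by a function of modulus at most $1$.

Suppose first that $\rho_1/8<\rho_2<8\rho_1$, and split further according to the signs of the $\tau_i$. If both are positive and $\rho_1$ is large, use
$$\mathfrak q=-i\int_0^\infty e^{it}e^{-t\tau_1}e^{-t\tau_2}\,dt,$$
which gains a factor $\rho_1^{-1}$. Otherwise use $\mathfrak q=\int_0^\infty e^{-t}e^{-it\tau_1}e^{-it\tau_2}dt$; if some $\tau_i$ is negative, the weight gains $\rho_1^{-10}$. In every case Lemma \ref{test} bounds the contribution by $C\rho_1^{\alpha_1+\alpha_2-1-\kappa}$, which is summable.

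Now fix $\rho_2$, and take all the parts with $\rho_1\ge8\rho_2$ together. There
$$\mathfrak q=\sum_{n\ge0}\frac{(-i\tau_2)^n}{(1+i\tau_1)^{n+1}},\qquad|\tau_2|\le2\rho_2,\quad|1+i\tau_1|\ge4\rho_2.$$
Since $\alpha_1\le1$, Lemma \ref{test} bounds the $n$-th term by $C2^{-n}\rho_2^{\alpha_1-1}\rho_2^{\alpha_2}\rho_2^{-\kappa}$. This is summable in $n$ and $\rho_2$. The case $\rho_2\ge8\rho_1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
We study the operator on unweighted $L^2$ with kernel $\varrho_{\alpha-1/2}(\tau)\hat Z(\tau-\tau')\varrho_\alpha(\tau')^{-1}$. Let $z=\varrho_0\|\hat Z\|_\HS$, so that $\|z\|_2\le1$. For dyadic $\rho\ge1$, let $S_\rho$ be the part of the operator where $\rho\le\jp\tau<2\rho$. For $l\in\{0,1\}$ and $\beta\in\{0,2\alpha\}$, \eqref{wt} gives there
$$\varrho_{\alpha-1/2}(\tau)\lesssim\rho^{\alpha-1/2-\beta+l}\varrho_{-l}(\tau-\tau')\varrho_\beta(\tau').$$
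Hence $S_\rho=\widetilde S_\rho\,o_\rho$, where $o_\rho(\tau')=\min(\jp{\tau'}/\rho,\rho/\jp{\tau'})^{|\alpha|}$. The kernel of $\widetilde S_\rho$ has Hilbert--Schmidt norm at most
$$C\rho^{-1/2}z(\tau-\tau')\min\big(1,\rho/\jp{\tau-\tau'}\big)$$
at each point. It follows that $\|\widetilde S_\rho\|_\HS\lesssim1$, and that
$$\|\widetilde S_\rho\|\lesssim\sum_{\rho'}\min(\rho/\rho',\rho'/\rho)^{1/2}\|z\|_{L^2(\jp\tau\sim\rho')}.$$
Therefore $\sum_\rho\|\widetilde S_\rho\|^2\lesssim1$.

The $S_\rho$ have orthogonal ranges and $\sum_\rho o_\rho^2\lesssim1$, so the operator is bounded. Only $O(\eta^{-2})$ of the $\widetilde S_\rho$ have norm larger than $c\eta$. Each of these has $O(\eta^{-2})$ singular values larger than $c\eta$. We require that $o_\rho\varrho_\alpha\hat f$ be orthogonal to the corresponding singular vectors. These $O(\eta^{-4})$ conditions define the subspace.
\end{proof}

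\appendix

\section{A rational approximation of $\M^{-1}(\lambda)$ near zero}\label{app}

Here we prove Proposition \ref{count}.

\subsection{The approximation}
Let $N=8m$. Taylor expansion of \eqref{R0} gives
$$Q(\lambda)=\sum_{-2m<l<N}\lambda^lQ_l+O(|\lambda|^N),$$
where $Q_l$ is a fixed Hilbert--Schmidt operator with kernel $c_lw(x)|x-y|^{l+2m-3}w(y)$. If $l<0$ is even, then $c_l=0$, because $\sum_k\zeta_k^{l+2m}=0$. If $l<0$ is odd, then $|x-y|^{l+2m-3}$ is a polynomial, or $c_l=0$. So $Q_l$ has finite rank for $l<0$. Hence there is an orthogonal projection $P$ of rank $O(M^2)$ such that
$$Q_l=Q_lP\quad(l<0),\qquad\|Q_0(1-P)\|\le1/(4M).$$

For small $\lambda$ with $\lambda^{2m}<0$ we have $\|Q(\lambda)(1-P)\|<1/(2M)$. By the Birman--Schwinger principle, $H_0-2Mw^2$ has at most $\rank P$ negative eigenvalues. Its quadratic form is negative definite on the span of the eigenfunctions of $H$ with nonpositive eigenvalue. This proves the second assertion of Proposition \ref{count}.

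Now put
$$S(\lambda)=\sum_{l\le0}\lambda^lUQ_lP,\qquad A(\lambda)=1+UQ_0(1-P)+\sum_{0<l<N}\lambda^lUQ_l.$$
For $|\lambda|\le c/M$ we have $\|A-1\|\le1/2$. Let $A_1$ be the Taylor polynomial of $A^{-1}$ of degree $N-1$. After decreasing $c$, Cauchy's estimates show that $A_1$ is invertible and $A_1^{-1}=A+O((M|\lambda|)^N)$. Thus $\M_1=A_1^{-1}+S$ satisfies
\begin{equation}\label{MM}
\|\M(\lambda)-\M_1(\lambda)\|\la|\lambda|^N.
\end{equation}
By \eqref{RT} and \eqref{MM}, $\M_1$ is invertible for small $\lambda$ with $\arg\lambda=\pi/4m$. Since $S=SP$,
$$\M_1^{-1}=A_1-A_1S\,(1+PA_1S)^{-1}PA_1,$$
where the inverse is taken on the range of $P$. By Cramer's rule, $\M_1^{-1}=\mathcal P/d$. Here $\mathcal P$ is an operator valued polynomial and $d\not\equiv0$ is a scalar polynomial. Both have degree at most $n$, where $2\le n\lesssim M^2$.

\subsection{The nonresonant scales}
We discard the scales $h$ for which $d$ has a zero in $\{h/8\le|\lambda|\le8h\}$. We also discard those with $c_0M^{-a_0}<h\le\Lambda$, where $c_0$ and $a_0$ are chosen below. This removes $O(M^2)$ scales.

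Let $h$ be one of the remaining scales, and let $\lambda_0\in hI$. Put $r=h/(100mn)$. Let $\mathbb D_1\subset\mathbb D_2$ be the closed discs with centre $\lambda_0+ir$ and radii $(1-1/n)r$ and $r$. Then $\lambda_0\in\mathbb D_2$, and $\Im\lambda^{2m}\gtrsim h^{2m}/n^2$ on $\mathbb D_1$.

The zeros of $d$ lie at distance at least $h/10$ from $\mathbb D_2$, so $|d|$ is constant on $\mathbb D_2$ up to a bounded factor. The supremum of a polynomial of degree $n$ grows by at most the factor $(1-1/n)^{-n}\le4$ from $\mathbb D_1$ to $\mathbb D_2$. Hence, for any fixed bounded operators $L_1$ and $L_2$,
\begin{equation}\label{prop}
\sup_{\mathbb D_2}\|L_1\M_1^{-1}L_2\|\lesssim\sup_{\mathbb D_1}\|L_1\M_1^{-1}L_2\|.
\end{equation}

On $\mathbb D_1$, \eqref{RT} gives $\|\M^{-1}\|\la h^{-2m}$. Choose $c_0$ small and $a_0$ large. Then \eqref{MM} gives the same bound for $\M_1^{-1}$ on $\mathbb D_1$, and \eqref{prop} extends it to $\mathbb D_2$. By \eqref{MM} again, $\M$ is invertible on $\mathbb D_2$, and there
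$$\|\M^{-1}-\M_1^{-1}\|\la h^{N-4m}=h^{4m}.$$

Up to conjugation by a unitary dilation, $\mathbf G((\lambda/h)^{2m})$ equals $L_1\M(\lambda)^{-1}UL_1^*$, where
$$L_1=h^m\jp{hx}^s(H_0+h^{2m})^{-1}w,\qquad\|L_1\|\lesssim h^{-m}.$$
On $\mathbb D_2$ it therefore differs from $L_1\M_1^{-1}UL_1^*$ by an operator of norm $\la h^{2m}$. On $\mathbb D_1$ its norm is $\la1$, by Lemma \ref{G}(i). Applying \eqref{prop} with $L_2=UL_1^*$, we obtain $\|G(\lambda_0/h)\|\la1$. This completes the proof of Proposition \ref{count}.\qed

\end{document}
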